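# A SHORT PROOF OF THE QUINTUPLE LAW FOR SUMS OF DEPENDENT LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $X=X^1+X^2$ be the sum of the components of a bivariate Lévy process. The quintuple law of Eder and Klüppelberg describes the first passage of $X$ over a barrier, jointly with the type of the jump that causes it. We prove this law without excursion theory and without assuming the Wiener–Hopf factorization. The main step is to stop $X$ when its space–time record first enters a quadrant. This one stopping time shows that the maximum is independent of the subsequent drawdown, and it also identifies the law of the maximum with the discounted ladder potential measure. The normalization of local time follows from the same calculation, and no truncation or approximation is needed.

## 1. Introduction

When the total risk of an insurance company is the sum of dependent business lines, one wants to know how ruin happens and which kind of claim is responsible. Eder and Klüppelberg [6], Theorem 3.1, answered both questions by refining the quintuple law of Doney and Kyprianou [5]. This paper gives a short, direct proof of their theorem.

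Let $\mathbf X=(X^1,X^2)$ be a càdlàg Lévy process started at $0$, with Lévy measure $\Pi$, and put $X=X^1+X^2$. All filtrations satisfy the usual conditions. The *running supremum*, the set of *record times* and the *time of the previous maximum* are

$$\overline X_t=\sup_{s\le t}X_s,\qquad \mathcal M=\{t\ge0:X_t=\overline X_t\},\qquad \overline G_t=\sup\big(\mathcal M\cap[0,t)\big).$$

The process $\overline G$ is defined for $t>0$ and is left-continuous, so $\overline G_{t-}=\overline G_t$. For a barrier $x\ge 0$, write $\tau=\tau_x^+=\inf\{t>0:X_t>x\}$. On $\{\tau<\infty,\ X_\tau>x\}$, the passage is described by

1. $\tau-\overline G_{\tau-}$, the time elapsed since the previous maximum;
2. $\overline G_{\tau-}$, the time of that maximum;
3. $X_\tau-x$, the overshoot;
4. $x-X_{\tau-}$, the undershoot;
5. $x-\overline X_{\tau-}$, the distance from the previous maximum to the barrier.

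The proof in [6] follows [5] when the jump part has bounded variation, and otherwise truncates the small jumps. The proof in [5] applies the compensation formula and then quotes three results of Wiener–Hopf theory:

- the independence of the path pieces before and after the maximum, up to an exponential time;
- the Laplace transform of the maximum and its time, in terms of the ladder exponent;
- the identity (3.4) below.

It concludes by duality and a vague limit as the exponential rate tends to $0$. Most of the difficulty lies in the quoted results. Their standard proofs, which follow Greenwood and Pitman [9], use the Poisson point process of excursions from the maximum; see [2], Chapter VI, and [11], Chapter 6.

Chaumont [3] obtains a fixed-time decomposition at the maximum, also by excursion theory. Griffin and Maller [10] add the creeping term to the quintuple law and take the jump term from [5]. Excursion-free proofs of the Wiener–Hopf factorization exist. The one in [7] concerns its spatial form. The one in [8] uses convex minorants and expresses the factors through the laws of the $X_t$, whereas the quintuple law requires the ladder potential measures.

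We prove all the fluctuation identities that we use. Lemma 4.1 replaces the first two quoted results by two applications of the strong Markov property at the same stopping time. The exponential discount then cancels exactly, which removes the vague limit and proves the third. The same lemma gives the uniqueness of the time of the maximum, which is needed for duality.

Several ingredients are borrowed. The final compensation step is that of [5] and [6]. Restarting the process at a first passage time before an exponential horizon is the device of Darling, Liggett and Taylor [4] and of Alili and Kyprianou [1]. Time reversal is classical, as is the exclusion of ties by comparing suprema over adjacent intervals. What we have not found elsewhere is the use of space–time quadrants to compare the maximum directly with the local time.

Section 2 shows the idea for random walks and is not needed later. Section 3 states the theorem, and Section 4 contains the proofs.

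## 2. The argument for the sum of a bivariate random walk

Let $Z=Z^1+Z^2$ be the sum of a bivariate random walk, and let $M=\{n:Z_n=\max_{k\le n}Z_k\}$. With $g_n=\max(M\cap[0,n])$, put

$$A_n=(g_n,Z_{g_n}),\qquad B_n=(n-g_n,\ Z_{g_n}-Z_n).$$

The usual proof of the quintuple law ([5], Theorem 4) cuts the path at each possible value of $g_n$. Since $g_n$ is not a stopping time, this does not carry over directly to continuous time.

We cut instead at the first $T\in M$ for which $(T,Z_T)$ lies in a given quadrant $Q=(s_0,\infty)\times(a_0,\infty)$. Then $A_n\in Q$ exactly when $T\le n$, and both $B$ and $M$ start afresh at $T$. Let $N$ be independent of $Z$ with $\mathbb P(N\ge n)=p^n$, where $0<p<1$. Then

$$\mathbb P(A_N\in Q,\ B_N\in C)=\mathbb E[p^T]\,\mathbb P(B_N\in C),\qquad
\mathbb E\sum_{n\in M}p^n1_Q(n,Z_n)=\mathbb E[p^T]\ \mathbb E\sum_{n\in M}p^n .$$

The same factor $\mathbb E[p^T]$ occurs in both formulas, so we never have to compute it. Eliminating it shows that $A_N$ is independent of $B_N$, and that its law is proportional to the discounted potential measure of the ladder points. In continuous time, local time takes the place of counting measure on $M$.

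## 3. The quintuple law for the sum of two Lévy processes

A jump of $\mathbf X$ that moves $X$ upwards belongs to exactly one of the sets

$$D_1=(0,\infty)\times\{0\},\qquad D_2=\{0\}\times(0,\infty),\qquad D_3=(0,\infty)^2,$$
$$D_4=(0,\infty)\times(-\infty,0),\qquad D_5=(-\infty,0)\times(0,\infty).$$

As in [6], let $P^k$ be the part of $X$ contributed by the jumps in $D_k$ in the Lévy–Itô decomposition of $\mathbf X$. For a Borel set $D\subset\mathbb R^2\setminus\{0\}$, define a measure on $(0,\infty)$ by

$$\Pi_D(C)=\Pi(\{\mathbf z\in D:z_1+z_2\in C\}).$$

However the small jumps are compensated, the jumps and the Lévy measure of $P^k$ satisfy

$$\Delta P^k_t=\Delta X_t\,1_{D_k}(\Delta\mathbf X_t),\qquad \Pi_{P^k}=\Pi_{D_k}\ \text{ on }(0,\infty). \tag{3.1}$$

The statement also involves the *local time at the maximum* $L$, defined up to a constant factor; see [11], Section 6.1. If $0$ is regular for $[0,\infty)$, then $L$ is a continuous additive functional of $\overline X-X$, and $dL$ is supported by the closure of $\mathcal M$. This closure differs from $\mathcal M$ only by jump times of $X$, which form a countable set. Otherwise $\mathcal M$ is locally finite, and $dL$ puts i.i.d. exponential masses, independent of $X$, on the points of $\mathcal M$, including $0$. We use the following two properties, which are built into these definitions.

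**(L1)** The measure $dL$ is carried by $\mathcal M$. It has no atoms unless $\mathcal M$ is locally finite.

**(L2)** Let $T$ be a stopping time of $X$ with $T\in\mathcal M$ on $\{T<\infty\}$. On this event and conditionally on $T$, the restriction of $dL$ to $[T,\infty)$, shifted back by $T$, has the law of $dL$.

The *ascending ladder process* is the possibly killed bivariate subordinator given for $\ell<L_\infty$ by $L^{-1}_\ell=\inf\{t:L_t>\ell\}$ and $H_\ell=X_{L^{-1}_\ell}$. Let $\kappa$ be its Laplace exponent, and let

$$\mathcal U(ds,da)=\int_0^\infty\mathbb P(L_\ell^{-1}\in ds,\ H_\ell\in da,\ \ell<L_\infty)\,d\ell$$

be its *potential measure*. The substitution $r=L^{-1}_\ell$ gives

$$\mathcal U(C)=\mathbb E\int_{[0,\infty)}1_C(r,X_r)\,dL_r \tag{3.2}$$

and, for $q>0$,

$$\mathbb E\int_{[0,\infty)}e^{-qr}\,dL_r=\int_0^\infty e^{-\ell\kappa(q,0)}\,d\ell=\frac1{\kappa(q,0)}\in(0,\infty). \tag{3.3}$$

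A hat marks the corresponding object for $-X$. Thus $\widehat\kappa$ and $\widehat{\mathcal U}$ belong to the descending ladder process. A *compound Poisson process* (CPP) has no drift, and we count the zero process as a CPP.

**Theorem 3.1** (Quintuple law; [6], Theorem 3.1). *Assume that $X$ is not a CPP. Then $L$ can be normalized so that*

$$\kappa(q,0)\,\widehat\kappa(q,0)=q,\qquad q\ge0. \tag{3.4}$$

*Under this normalization, for every $x\ge0$ and $k=1,\dots,5$, the identity of measures*

$$
\begin{aligned}
&\mathbb P\big(\tau-\overline G_{\tau-}\in dt,\ \overline G_{\tau-}\in ds,\ X_\tau-x\in du,\ x-X_{\tau-}\in dv,\\
&\qquad\qquad x-\overline X_{\tau-}\in dy,\ \Delta X_\tau=\Delta P^k_\tau\big)\\
&\qquad=\Pi_{P^k}(du+v)\,\widehat{\mathcal U}(dt,dv-y)\,\mathcal U(ds,x-dy)
\end{aligned}
\tag{3.5}
$$

*holds on $u>0$, $y\in[0,x]$, $v\ge y$, $s\ge0$, $t\ge0$.*

**Remark 3.2.** In [6] it is also assumed that $x>0$ and that both components have positive jumps. Neither assumption is needed. The proof also gives (3.5) with any event $\{\Delta\mathbf X_\tau\in D\}$ on the left and $\Pi_D$ on the right, and it is the same for any number of components.

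## 4. Proofs

Apart from the strong Markov property and the definitions above, we use three basic facts about Lévy processes. None of them concerns maxima or ladder processes.

**(F1)** *Compensation formula* ([2], page 7). For every nonnegative predictable $W_r(\mathbf z)$,
$$\mathbb E\sum_{r>0:\,\Delta\mathbf X_r\neq0}W_r(\Delta\mathbf X_r)=\mathbb E\int_0^\infty\!\!\int W_r(\mathbf z)\,\Pi(d\mathbf z)\,dr .$$

**(F2)** *Time reversal* ([2], Lemma II.2). For fixed $r>0$ we have $X_r=X_{r-}$ a.s., and $(X_{(r-t)-}-X_{r-})_{0\le t<r}$ has the law of $(-X_t)_{0\le t<r}$.

**(F3)** ([2], Proposition I.15). If $X$ is not a CPP, then $\mathbb P(X_t=0)=0$ for almost every $t$.

For $r>0$, define the space–time maximum and the space–time drawdown by

$$A_r=(\overline G_r,\ \overline X_{r-}),\qquad B_r=(r-\overline G_r,\ \overline X_{r-}-X_{r-}).$$

These processes are adapted and left-continuous, hence predictable. Both coordinates of the record point $(t,X_t)$ are nondecreasing in $t\in\mathcal M$, and

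$$A_r=\sup\{(t,X_t):t\in\mathcal M,\ t<r\}\qquad\text{coordinatewise.} \tag{4.1}$$

To check the second coordinate, take $a<\overline X_{r-}$ and $t=\inf\{s\ge0:X_s>a\}$. Then $t<r$ and $X_t\ge a$, while $X_s\le a$ for $s<t$. So $t$ is a record time before $r$ with $X_t\ge a$.

From now on, $\mathbf e$ is an independent exponential time with rate $q>0$.

**Lemma 4.1.** *The vectors $A_{\mathbf e}$ and $B_{\mathbf e}$ are independent, and*
$$\mathbb P\big(A_{\mathbf e}\in(ds,da)\big)=\kappa(q,0)\,e^{-qs}\,\mathcal U(ds,da).$$

*Proof.* Fix $Q=(s_0,\infty)\times(a_0,\infty)$ with $s_0,a_0\in\mathbb R$, and consider the stopping time

$$T=\inf\{t\in\mathcal M:(t,X_t)\in Q\}.$$

By (4.1) and the monotonicity of the record points, $A_r\in Q$ if and only if $T<r$.

On $\{T<\infty\}$ we have $T\in\mathcal M$, because $\overline X-X$ is right-continuous. Hence $(B_{T+r})_{r>0}$ is the process $B$ built from the path $X_{T+\cdot}-X_T$. For every Borel set $C$, the strong Markov property gives

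$$\mathbb P(A_{\mathbf e}\in Q,\ B_{\mathbf e}\in C)=\mathbb E\int_T^\infty qe^{-qr}1_C(B_r)\,dr=\mathbb E[e^{-qT}]\ \mathbb P(B_{\mathbf e}\in C), \tag{4.2}$$

where $e^{-\infty}=0$.

The set $\{r\in\mathcal M:(r,X_r)\in Q\}$ equals $\mathcal M\cap[T,\infty)$, except that it may omit $T$. If it does, then $\mathcal M$ accumulates at $T$, and $dL$ has no atom there by (L1). Therefore (3.2), (L1), (L2) and (3.3) give

$$\int_Qe^{-qs}\,\mathcal U(ds,da)=\mathbb E\int_{[T,\infty)}e^{-qr}\,dL_r=\frac{\mathbb E[e^{-qT}]}{\kappa(q,0)}. \tag{4.3}$$

Eliminating $\mathbb E[e^{-qT}]$ from (4.2) and (4.3), we obtain

$$\mathbb P(A_{\mathbf e}\in Q,\ B_{\mathbf e}\in C)=\mathbb P(B_{\mathbf e}\in C)\int_Q\kappa(q,0)\,e^{-qs}\,\mathcal U(ds,da).$$

Both sides are finite measures in $Q$. The quadrants form a $\pi$-system that exhausts $\mathbb R^2$ and generates its Borel sets, so the identity holds for all Borel $Q$. $\square$

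**Lemma 4.2.** *If $X$ is not a CPP, then $B_{\mathbf e}$ has the law of $\widehat A_{\mathbf e}$.*

*Proof.* Let $\Gamma_r$ be the closure of the graph $\{(t,X_t):0\le t<r\}$. By (4.1), $A_r$ is a highest point of $\Gamma_r$. We first show that, for almost every $r$, it is a.s. the only one.

Let $\mathbf e'$ be a further independent exponential time with rate $q$. Then

$$\sup_{[\mathbf e,\mathbf e+\mathbf e')}X-\sup_{[0,\mathbf e)}X=\sup_{0\le t<\mathbf e'}(X_{\mathbf e+t}-X_{\mathbf e})-(\overline X_{\mathbf e-}-X_{\mathbf e}).$$

The two terms on the right are independent, and the first has the law of $\overline X_{\mathbf e-}$. Since $X_{\mathbf e}=X_{\mathbf e-}$ a.s., Lemma 4.1 shows that $\overline X_{\mathbf e-}$ is also independent of the second term. The difference therefore has the law of
$$\overline X_{\mathbf e-}-(\overline X_{\mathbf e-}-X_{\mathbf e})=X_{\mathbf e},$$
and by (F3) it is a.s. nonzero.

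The pair $(\mathbf e,\mathbf e+\mathbf e')$ has a positive density on $\{(p,r):0<p<r\}$. By Fubini's theorem, for almost every $r$ the set

$$\Big\{p\in(0,r):\ \sup_{[0,p)}X=\sup_{[p,r)}X\Big\}$$

is a.s. Lebesgue-null. If $\Gamma_r$ had highest points at two times $t_1<t_2$, this set would contain $(t_1,t_2)$. Uniqueness follows.

Fix such an $r$. The map $(t,a)\mapsto(r-t,\ a-X_{r-})$ takes $\Gamma_r$ onto the closed graph of the reversed path in (F2). It preserves the order of heights and sends $A_r$ to $B_r$. Thus $B_r$ is a.s. the unique highest point of the reversed graph, so it equals the vector $A_r$ computed from the reversed path. By (F2), $B_r$ has the law of $\widehat A_r$. Integrating against $qe^{-qr}\,dr$ completes the proof. $\square$

*Proof of Theorem 3.1.* Consider the occupation measure

$$\mu(ds,da,dt,db)=\int_0^\infty\mathbb P\big(A_r\in(ds,da),\ B_r\in(dt,db)\big)\,dr .$$

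The time coordinates of $A_r$ and $B_r$ add up to $r$, so the law of $(A_{\mathbf e},B_{\mathbf e})$ is $qe^{-q(s+t)}\mu$. By Lemma 4.2 and by Lemma 4.1 for $X$ and for $-X$, this law is also

$$\kappa(q,0)\,\widehat\kappa(q,0)\,e^{-q(s+t)}\,\mathcal U(ds,da)\,\widehat{\mathcal U}(dt,db).$$

Cancelling the exponential gives

$$\mu=c\ \mathcal U\otimes\widehat{\mathcal U},\qquad c=\frac{\kappa(q,0)\,\widehat\kappa(q,0)}{q}\in(0,\infty).$$

Neither measure involves $q$, and $\mathcal U\otimes\widehat{\mathcal U}$ is nonzero and $\sigma$-finite by (3.2) and (3.3). Hence $c$ does not depend on $q$. Replacing $L$ by $cL$ multiplies $\mathcal U$ by $c$ and divides $\kappa$ by $c$. This proves (3.4) for $q>0$, and the case $q=0$ follows by continuity. Under (3.4) we have

$$\mu=\mathcal U\otimes\widehat{\mathcal U}. \tag{4.4}$$

Now let $V$ be the vector of the five passage quantities, let $f\ge0$ be a Borel function, and let $D\subset\mathbb R^2\setminus\{0\}$ be a Borel set. A positive overshoot forces $\tau>0$, and for $r>0$,

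$$\{\tau=r,\ X_r>x\}=\{\overline X_{r-}\le x<X_{r-}+\Delta X_r\}.$$

If $A_r=(s,a)$ and $B_r=(t,b)$, then $\overline X_{r-}=a$ and $X_{r-}=a-b$. Accordingly, put

$$F(s,a,t,b,w)=1_{\{a\le x<a-b+w\}}\ f(t,\ s,\ a-b+w-x,\ x-a+b,\ x-a).$$

Since $b\ge0$, this function vanishes for $w\le0$. By (F1) and (4.4),

$$
\begin{aligned}
\mathbb E\big[f(V);\ \tau<\infty,\ X_\tau>x,\ \Delta\mathbf X_\tau\in D\big]
&=\mathbb E\sum_{r>0}F(A_r,B_r,\Delta X_r)\,1_D(\Delta\mathbf X_r)\\
&=\int F(s,a,t,b,w)\ \Pi_D(dw)\,\widehat{\mathcal U}(dt,db)\,\mathcal U(ds,da).
\end{aligned}
$$

The sum has at most one nonzero term, so the variation of the paths plays no role. With $y=x-a$, $v=y+b$ and $u=w-v$, the last integral becomes

$$\int_{u>0,\ 0\le y\le x,\ v\ge y,\ s,t\ge0}f(t,s,u,v,y)\ \Pi_D(du+v)\,\widehat{\mathcal U}(dt,dv-y)\,\mathcal U(ds,x-dy).$$

Finally, take $D=D_k$. On $\{\tau<\infty,\ X_\tau>x\}$ we have $\Delta X_\tau>0$. By (3.1), the condition $\Delta\mathbf X_\tau\in D_k$ is then equivalent to $\Delta X_\tau=\Delta P^k_\tau$, and $\Pi_{D_k}$ may be replaced by $\Pi_{P^k}$. This is (3.5). $\square$
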